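\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{subsec}[theorem]{}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Gsc}{G^{\mathrm{sc}}}
\newcommand{\Tsc}{T^{\mathrm{sc}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

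\title[The classification of toric-friendly groups]
{A short proof of the classification of semisimple toric-friendly groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20G15; Secondary: 14G05, 17B22}
\keywords{Toric-friendly groups, maximal tori, generic torus,
rational sections, root systems}

\begin{document}

\begin{abstract}
Let $G$ be a semisimple group over an arbitrary field $k$.
Borovoi and Reichstein determined when the map $G(K)\to (G/T)(K)$ is onto
for all fields $K\supset k$ and all maximal $K$-tori $T$.
We give a short proof of their theorem. It rests on unique factorization
on the simply connected cover of $G$ and on a formula for a product of
reflections.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected linear algebraic group over a field $k$, and let $T$
be a maximal torus of $G$. A rational point of $G/T$ need not come from a
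rational point of $G$, because its fiber may be a non-trivial $T$-torsor.
Borovoi and Reichstein \cite{BR} singled out the groups for which this never
happens, even after the base field is enlarged.

\begin{definition}[\cite{BR}]\label{def:tf}
The group $G$ is \emph{toric-friendly} if the map $G(K)\to (G_K/T)(K)$ is
onto whenever $K$ is a field containing $k$ and $T$ is a maximal $K$-torus
of $G_K$.
\end{definition}

The purpose of this note is to give a simpler proof of their main result.

\begin{maintheorem}[Borovoi--Reichstein]\label{thm:main}
For a semisimple group $G$ over an arbitrary field $k$, the following are
equivalent:

\smallskip
(a) $G$ is toric-friendly;

\smallskip
(b) $G\cong\prod_i R_{F_i/k}G'_i$ for some finite separable extensions
$F_i/k$ and some inner forms $G'_i$ of $\PGL_{n_i,F_i}$.
\end{maintheorem}

The substantial implication is (a) $\Rightarrow$ (b). The proof in \cite{BR},
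which is the only earlier one we know, first shows that over an algebraic
closure the universal cover of $G$ is special. This step uses the theory of
the elementary obstruction and Steinberg's theorem on reducing torsors to
maximal tori \cite{Steinberg}. Grothendieck's classification of special
groups \cite{Grothendieck} then leaves the types $A$ and $C$. Three separate
constructions of cohomology classes exclude type $C$, the non-adjoint groups
of type $A$, and the outer forms of type $A$.

We replace all of this by one inclusion of lattices. Let $X$ be the character
lattice of a maximal torus $T$, let $P$ be the weight lattice, and put
$V=X\otimes\Q$. If $G$ is toric-friendly, then $G\to G/T$ has a rational
section. By factoring the functions that it defines into primes, we show in
Section~\ref{sec:obstruction} that
\begin{equation}\label{eq:star}
X\cap(1-\sigma)V\ \subset\ (1-\sigma)P \tag{$*$}
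\end{equation}
for every element $\sigma$ of the Galois group. For the generic torus
(Section~\ref{sec:generic}), $\sigma$ can be any element of the Weyl group.
Applied to products of reflections, \eqref{eq:star} says that every basis of
$V$ consisting of roots is a basis of $X$. This forces $G$ to be adjoint of
type $A$. Applied to an element acting as $-1$ on a component of the root
system, \eqref{eq:star} excludes outer forms
(Section~\ref{sec:classification}). The argument uses no Galois or flat
cohomology and no list of simple types, and it is the same in every
characteristic.

Several ingredients come from earlier work. The generic torus is due to
Voskresenski\u\i\ \cite[\S4.2]{Vos}. Colliot-Th\'el\`ene, Kunyavski\u\i,
Popov and Reichstein \cite{CKPR} used it to turn another birational property
of $G/T$, stable rationality, into a condition on the weight lattice.
Studying torsors under tori through the Galois action on divisors is the
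method of Colliot-Th\'el\`ene and Sansuc \cite{CTS}. Generic points and the
universal cover also play a role in \cite[\S3]{BR}, following a suggestion of
Colliot-Th\'el\`ene. For the easy implication (b) $\Rightarrow$ (a)
(Section~\ref{sec:typeA}) we keep the idea of \cite{BR}. Our contribution is
the observation that \eqref{eq:star} holds and yields the whole
classification.

\medskip
\noindent\emph{Notation.}

We write $K_s$ for a separable closure of a field $K$. Semisimple groups are
smooth and connected. To a semisimple $K$-group $G$ and a maximal $K$-torus
$T$ we attach the character lattice $X$ of $T_{K_s}$, the space
$V=X\otimes\Q$, the root system $\Phi\subset X$, the Weyl group $W$, and the
root and weight lattices $Q\subset X\subset P$. The group $\Gal(K_s/K)$ acts
on $V$ and preserves $\Phi$, $Q$, $X$ and $P$. The reflection in a root
$\alpha$ is $s_\alpha(v)=v-\langle v,\alpha^\vee\rangle\alpha$. We denote by
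$\rho\colon\Gsc\to G$ the universal cover. The character lattice of the torus
$\Tsc=\rho^{-1}(T)$ is $P$, and $G$ is adjoint exactly when $X=Q$.

Apart from the basic structure theory of semisimple groups and Hilbert's
Theorem~90, we use two standard facts, valid over any field.

\smallskip
(F1) The ring $K_s[\Gsc]$ is a unique factorization domain (that is,
$\Pic\Gsc_{K_s}=0$), and its units are the non-zero constants; see
\cite[Lemmes 6.5 and 6.9]{Sansuc}.

\smallskip
(F2) An adjoint semisimple $k$-group is a product $\prod_iR_{F_i/k}G'_i$,
with $F_i/k$ finite separable and $G'_i$ absolutely simple and adjoint.
An absolutely simple adjoint group of type $A_{n-1}$ is a form of $\PGL_n$.
It is an inner form if and only if the Galois group acts on its root system
through the Weyl group, and the inner forms are the groups
$\GL_{1,A}/\Gm$ with $A$ a central simple algebra of degree $n$; see
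\cite[\S26]{KMRT}.

\section{The generic torus}\label{sec:generic}

Let $G$ be a semisimple $k$-group and let $T_0$ be a maximal $k$-torus, with
character lattice $X$ and Weyl group $W$. Let $\Gamma\subset\Aut(X)$ be the
group generated by $W$ and the image of $\Gal(k_s/k)$.
The next lemma is known; see \cite[\S4.2]{Vos} and, for this formulation in
characteristic $0$, \cite{BKLR}. We include a proof that works over any
field.

\begin{lemma}\label{lem:generic}
There exist a field extension $K/k$, a maximal $K$-torus $T\subset G_K$, and
an identification of the root data of $T$ and $T_0$ under which the image of
$\Gal(K_s/K)$ in $\Aut(X)$ is $\Gamma$.
\end{lemma}

\begin{proof}
Let $N$ be the normalizer of $T_0$, put $K=k(G/N)$, and take $k_s\subset K_s$.
Since $N$ is smooth, the generic point of $G/N$ lifts to some $g\in G(K_s)$.
For $\sigma\in\Gal(K_s/K)$ we have $\sigma(g)=gn_\sigma$ with
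$n_\sigma\in N(K_s)$. Hence $T=gT_0g^{-1}$ is defined over $K$.
We identify $\chi\in X$ with the character $t\mapsto\chi(g^{-1}tg)$ of $T$.
Then $\sigma$ acts on $X$ as $w_\sigma\circ\bar\sigma$, where $w_\sigma\in W$
is the class of $n_\sigma$ and $\bar\sigma\in\Gal(k_s/k)$ is the restriction
of $\sigma$.

Over $k_s$, the covering $G/T_0\to G/N$ is finite \'etale with irreducible
total space. So $\Gal(K_s/Kk_s)$ permutes transitively the points $gnT_0$,
$n\in N(K_s)$, of its generic fiber. Thus every element of $W$ equals
$w_\sigma$ for some $\sigma$ with $\bar\sigma=1$. Finally, $\bar\sigma$ takes
every value in $\Gal(k_s/k)$, because $G/N$ is geometrically integral.
\end{proof}

The torus $T$ just constructed is called the \emph{generic torus} of $G$.

\section{An obstruction to rational sections}\label{sec:obstruction}

\begin{proposition}\label{prop:key}
Let $G$ be a semisimple group over a field $K$ and let $T\subset G$ be a
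maximal $K$-torus. If $\pi\colon G\to G/T$ has a rational section defined
over $K$, then \eqref{eq:star} holds for every $\sigma\in\Gal(K_s/K)$.
\end{proposition}

\begin{proof}
Let $s$ be the section. The formula $f(g)=s(\pi(g))^{-1}g$ defines a
$K$-rational map $f\colon G\dashrightarrow T$ with $f(gt)=f(g)t$ for
$t\in T$. For $\chi\in X$ put
\[
f_\chi=\chi\circ f\circ\rho\ \in\ K_s(\Gsc)^*.
\]
Then $f_{\chi+\chi'}=f_\chi f_{\chi'}$ and $f_{\sigma\chi}=\sigma(f_\chi)$.
Moreover, $f_\chi$ has \emph{weight} $\chi$, in the sense that
$f_\chi(gt)=\chi(t)f_\chi(g)$ for $t\in\Tsc$.

Let $\DD$ be the set of prime divisors of $\Gsc_{K_s}$ that are stable under
right translation by $\Tsc$. By (F1), each $D\in\DD$ has an equation
$p_D\in K_s[\Gsc]$, unique up to a constant factor. By this uniqueness, $p_D$
has some weight $\lambda_D\in P$, and $\lambda_{\sigma D}=\sigma\lambda_D$.
The divisor of $f_\chi$ is $\Tsc$-stable, and so are its components, since
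$\Tsc$ is connected. Hence $f_\chi$ is a constant multiple of
$\prod_{D\in\DD}p_D^{\ord_D(f_\chi)}$. Comparing weights gives
\begin{equation}\label{eq:weights}
\chi=\sum_{D\in\DD}\ord_D(f_\chi)\,\lambda_D .
\end{equation}

We group the terms according to the orbits $O$ of $\langle\sigma\rangle$ on
$\DD$. These orbits are finite, as each divisor is defined over a finite
extension of $K$. The function
\[
n_O(\chi)=\sum_{D\in O}\ord_D(f_\chi)
\]
is additive and $\sigma$-invariant on $X$, so its linear extension to $V$
vanishes on $(1-\sigma)V$. The weights $\lambda_D$ with $D\in O$ are
congruent to one another modulo $(1-\sigma)P$; let $\lambda_O$ be one of
them. For $\chi\in X\cap(1-\sigma)V$, equation \eqref{eq:weights} now gives
\[
\chi\equiv\sum_O n_O(\chi)\,\lambda_O=0\pmod{(1-\sigma)P}. \qedhere
\]
\end{proof}

\begin{example}
Let $K=\R$ and let $T$ be compact. Complex conjugation acts as $-1$, so
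\eqref{eq:star} reads $X\subset 2P$. This holds for $\PSU_2$, an inner form
of $\PGL_2$. It fails for the non-adjoint group $\SU_2$ and for the outer
form $\PSU_3$.
\end{example}

\section{Inner forms of type $A$}\label{sec:typeA}

The following argument is that of \cite[Proposition 4.1]{BR}, applied to all
the factors at once.

\begin{proposition}\label{prop:typeA}
Every group $G$ as in Theorem~\ref{thm:main}(b) is toric-friendly.
\end{proposition}

\begin{proof}
Write $G'_i=\GL_{1,A_i}/\Gm$ with $A_i$ central simple over $F_i$. View
$A=\prod_iA_i$ as a $k$-algebra, and let $H=\GL_{1,A}$ be its $k$-group of
units. Then $G$ is the quotient of $H$ by the central torus
$\prod_iR_{F_i/k}\Gm$.

Let $K/k$ be a field extension and $T\subset G_K$ a maximal $K$-torus. Its
preimage $S\subset H_K$ is a maximal torus, and $H_K/S=G_K/T$. Over $K_s$ the
algebra $A$ becomes a product of matrix algebras, and $S$ becomes conjugate
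to the diagonal torus. Therefore the centralizer $E$ of $S$ in $A\otimes_kK$
is an \'etale $K$-algebra and $S=R_{E/K}\Gm$. By Hilbert's Theorem~90, every
$S$-torsor over $K$ has a $K$-point. So every $K$-point of $H_K/S=G_K/T$
lifts to $H(K)$, and hence to $G(K)$.
\end{proof}

\section{The classification}\label{sec:classification}

\begin{lemma}\label{lem:roots}
Let $\Phi$ be a reduced root system spanning a $\Q$-vector space $V$, and let
$X$ be a lattice with $Q\subset X\subset P$. Let $\Gamma$ be a group with
$W\subset\Gamma\subset\Aut(\Phi)$, and assume that \eqref{eq:star} holds for
all $\sigma\in\Gamma$. Then

\smallskip
(a) $X=Q$, and every basis of $V$ consisting of roots is a $\Z$-basis of $X$;

\smallskip
(b) every irreducible component of $\Phi$ is of type $A$;

\smallskip
(c) if $\tau\in\Gamma$ preserves a component $\Phi'$, then $\tau$ acts on
$\Phi'$ as an element of $W(\Phi')$.
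\end{lemma}

\begin{proof}
(a) Let $\beta_1,\dots,\beta_r$ be roots forming a basis of $V$. Put
$s_i=s_{\beta_i}$ and $w=s_1\cdots s_r$. We make a classical computation
(cf.\ \cite[Lemma 3]{Carter}). For $v\in V$, a telescoping sum gives
\begin{equation}\label{eq:telescope}
(1-w)v=\sum_{i=1}^r(1-s_i)s_{i+1}\cdots s_rv
      =\sum_{i=1}^r\langle s_{i+1}\cdots s_rv,\beta_i^\vee\rangle\,\beta_i .
\end{equation}
If $wv=v$, then all the coefficients on the right vanish. Taking
$i=r,r-1,\dots,1$ in turn, we find that $v$ is orthogonal to every $\beta_i$,
so $v=0$. Thus $(1-w)V=V$. If $v\in P$, then the coefficients in
\eqref{eq:telescope} are integers. Now \eqref{eq:star} yields
\[
X\ \subset\ (1-w)P\ \subset\ \Z\beta_1+\dots+\Z\beta_r\ \subset\ Q\
\subset\ X ,
\]
and all these lattices are equal.

\smallskip
(b) Suppose that a simple root $\alpha$ occurs in a root $\theta$ with
coefficient $m\ne0$. Replacing $\alpha$ by $\theta$ in the set of simple
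roots, we obtain a basis of a sublattice of index $|m|$ in $Q$. By (a),
$m=\pm1$.

A multiple edge of the Dynkin diagram would give a root
$s_\alpha\beta=\beta+m\alpha$ with $\alpha,\beta$ simple and $m\ge2$. So all
edges are single. A Dynkin diagram has no cycles, so a vertex $\alpha$ with
three neighbors $\beta,\gamma,\delta$ would give the root
\[
s_\alpha s_\beta s_\gamma s_\delta\,\alpha=2\alpha+\beta+\gamma+\delta,
\]
which is also excluded. Hence every component of the diagram is a path with
single edges, that is, of type $A$.

\smallskip
(c) Suppose not. Every automorphism of a root system of type $A_n$ has the
form $\pm w$ with $w$ in the Weyl group, and for $n=1$ the Weyl group
contains $-1$. So $\Phi'$ has rank at least $2$, and some
$\sigma\in W\tau\subset\Gamma$ acts on $\Phi'$ as $-1$. Choose adjacent
simple roots $\alpha,\beta\in\Phi'$. Since $\alpha=(1-\sigma)(\alpha/2)$,
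condition \eqref{eq:star} gives $\alpha=\lambda-\sigma\lambda$ with
$\lambda\in P$. As $\sigma\beta=-\beta$, we obtain
\[
-1=\langle\alpha,\beta^\vee\rangle
  =\langle\lambda,\beta^\vee\rangle-\langle\sigma\lambda,\beta^\vee\rangle
  =2\langle\lambda,\beta^\vee\rangle\in2\Z,
\]
a contradiction.
\end{proof}

\begin{subsec}\label{ss:proof}
\emph{Proof of Main Theorem~\ref{thm:main}.}
The implication (b) $\Rightarrow$ (a) is Proposition~\ref{prop:typeA}.

Assume (a), and let $T_0$, $\Gamma$, $K$ and $T$ be as in
Section~\ref{sec:generic}. Apply Definition~\ref{def:tf} to the function
field $L=K(G_K/T)$ and the torus $T_L$. It shows that the generic point of
$G_K/T$ lifts to $G(L)$; in other words, $G_K\to G_K/T$ has a rational
section over $K$. By Proposition~\ref{prop:key} and Lemma~\ref{lem:generic},
\eqref{eq:star} holds for all $\sigma\in\Gamma$.

By Lemma~\ref{lem:roots}(a) and (b), the group $G$ is adjoint with all
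components of type $A$. By (F2) we may write $G=\prod_iR_{F_i/k}G'_i$, where
$F_i\subset k_s$ and $G'_i$ is a form of $\PGL_{n_i,F_i}$. Accordingly
$T_0=\prod_iR_{F_i/k}T_i$ with $T_i$ a maximal torus of $G'_i$. The root
system of $(G'_i,T_i)$, with its action of $\Gal(k_s/F_i)$, is a component of
the root system of $(G,T_0)$. By Lemma~\ref{lem:roots}(c), this action is
through the Weyl group. Hence each $G'_i$ is an inner form.
\qed
\end{subsec}

The proof used only one torus and one point of its quotient, so it gives
slightly more.

\begin{corollary}
Let $G$ be a semisimple $k$-group with generic torus $T\subset G_K$. Then $G$
is toric-friendly if and only if $G_K\to G_K/T$ has a rational section
over $K$. \qed
\end{corollary}

\end{document}
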